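# A short proof of the FARFIRST bound for online TSP on the line with predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouleakis, Lakis and Shahkarami proved that their algorithm FARFIRST is min{3(1+η)/2, 3}-competitive for closed online TSP on the line, where η is the error in the predicted request locations. We give a short, self-contained proof for the same algorithm and every η. It rests on one lemma about a single turn of the agent. We also determine the exact competitive ratio of FARFIRST, which is min{3(1+η)/2, 2+η/2, 3}. The same lemma gives their two upper bounds for the open problem. Finally, we prove their lower bound of 3/2 by delaying just one request.

## 1. Problem and results

An agent starts at the origin of the real line and moves with speed at most 1. Its position at time t is x(t). Request i has a location qᵢ and a release time rᵢ ≥ 0. It is served when the agent first visits qᵢ at or after time rᵢ.

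At time 0 the algorithm receives a predicted location pᵢ for each of the finitely many requests. At time rᵢ it learns that request i has been released, and it learns qᵢ. As in [1], there is a dummy request with q₀ = p₀ = r₀ = 0.

In the *closed* problem, the cost is the first time at which all requests are served and the agent is at the origin. In the *open* problem, the agent need not return. ALG and OPT denote the online cost and the optimal offline cost. Put

$$L=-\min_i q_i,\quad R=\max_i q_i,\quad W=L+R,\quad M=\max_i|p_i-q_i|,\quad \eta=M/W.$$

We assume W > 0, so that η is defined. The main theorem of Gouleakis, Lakis and Shahkarami is the following.

**Theorem 1** ([1, Theorem 1]). *For the closed problem, FARFIRST satisfies*

$$\mathrm{ALG}\le \min\{3(1+\eta)/2,\ 3\}\cdot\mathrm{OPT}.$$

### Previous work

Without predictions, the best ratio for the closed problem on the line is (9+√17)/8 ≈ 1.64 [4, 5]. With perfect predictions it is 3/2 [1].

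Bampis, Escoffier, Hahn and Xefteris [2] give a short proof of the ratio 3/2 in general metrics, for a different algorithm and only for perfect predictions. Bampis et al. [3] extend that approach to imperfect predictions. For the closed problem on the line they obtain min{3/2 + 5η′, 5/2}, where η′ = Σᵢ|pᵢ − qᵢ|/(2W) ≥ η/2. This is better than Theorem 1 for large errors, but weaker for every 0 < η < 2/3. Both papers also achieve 3/2 for the open problem with perfect predictions.

The only proof of Theorem 1 that I know of is the original. In the arXiv version it takes three lemmas and eight claims. It tracks five auxiliary functions of time and introduces a "chase time" and a "final state" for each phase of the algorithm.

### What is new

- **The proof of Theorem 1** (Sections 2–4). We restate FARFIRST as a rule for following *targets*. A three-paragraph lemma about one turn then replaces the tracking argument. No outside result is used.
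- **The exact ratio of FARFIRST** for every η (Section 5). The bound in Theorem 1 is attained for η ≤ 1/2 and for η ≥ 2. We improve it for all η in between.
- **Shorter proofs of three companion theorems** of [1]: the lower bound of 3/2 (Section 5) and the two open upper bounds (Section 6). We do not revisit the open lower bounds.

Some intermediate statements come from [1] and are reproved here. These are the delay bounds (3) and (4), and the fact that an excursion from the origin is either as fast as possible or ends by time OPT + M. The chasing rule below is essentially the Move-Right-If-Necessary rule of Blom et al. [6], applied to targets. Examining the last time an agent waits is a standard device, used for example in [2].

## 2. The algorithm

Reflect the line if necessary so that FARFIRST's "far side" is the right side. Then maxᵢ pᵢ = maxᵢ |pᵢ|.

The **target** of an unserved request i is pᵢ before time rᵢ, and qᵢ from time rᵢ on. A served request has no target. The two *sides* are the open half-lines (−∞, 0) and (0, ∞). FARFIRST is the following rule, with all motion at unit speed.

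> **(F)** Head for the outermost target on your side, and wait if you are on it. If your side has no target, head for the origin. At the origin, go right if there is a positive target, otherwise go left if there is a negative target, and otherwise wait.

**Agreement with the definition in [1].** There, the algorithm makes a new plan at each release. Let x be the current position and O the set of locations of released, unserved requests. Among the predictions of unreleased requests, let p be the largest positive one, or failing that the smallest negative one, or failing that 0. The plan visits, in order:

1. the extreme point of O ∪ {x} in the direction of the sign of x (rightwards if x = 0);
2. the extreme point of O ∪ {p} in the direction of the sign of p (opposite to step 1 if p = 0);
3. the point p, where the agent waits.

If the two directions agree, say rightwards, the plan is x → max(O ∪ {x, p}) → p, as in (F). In particular, the agent stays at x ≥ 0 while p > 0, so x < 0 < p never occurs. Hence, if the directions differ, no unreleased prediction lies on the side of step 1. The plan then clears that side, returns to the origin, continues to the outermost target on the other side if there is one, and ends at p. This is again (F).

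The agent's velocity and the targets change only finitely often. "Just before t" and "just after t" refer to short open intervals on which they are constant.

## 3. The turning lemma

We say that the agent **chases** if it moves right when some target is to its right, otherwise waits when some target is at its position, and otherwise moves left. It **turns left** at time s if it moves left just after s but not just before s.

**Lemma 2.** *Suppose the agent chases from time u until just after a time s > u, and turns left at s. Then at least one of the following holds:*

*(a) it moves right throughout [u, s] and serves a request at time s;*

*(b) s + x(s) ≤ rᵢ + qᵢ + M for some request i.*

*Proof.* Just before s the agent is not moving left, so some request i then has a target ≥ x(s). If rᵢ ≥ s, this target is pᵢ. Then s + x(s) ≤ rᵢ + pᵢ ≤ rᵢ + qᵢ + M, which is (b).

Otherwise the target is qᵢ. Since the agent moves left after s, we have qᵢ = x(s), and i is served at time s. The agent arrives moving right, since waiting at qᵢ would have served i earlier. Let w ∈ [u, s) be the earliest time such that it moves right throughout [w, s]. If w = u, then (a) holds.

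If w > u, the agent was not moving right just before w. The target of i was then at most x(w) < qᵢ, so it was still the prediction. Thus w ≤ rᵢ and s − w = qᵢ − x(w) ≤ qᵢ − pᵢ ≤ M. Hence s + x(s) ≤ rᵢ + M + qᵢ, which is (b). ∎

## 4. Proof of Theorem 1

Every closed tour satisfies

$$\mathrm{OPT}\ge 2W,\qquad \mathrm{OPT}\ge r_i+|q_i|\quad\text{for all } i. \tag{1}$$

### The bound 3

Let r ≤ OPT be the last release time, and let e be the distance from x(r) to [−L, R]. The speed limit gives e ≤ r. Also e ≤ M, because every target is within M of [−L, R]. After time r the agent clears one side, clears the other, and returns to the origin. This takes time at most e + 2W, so

$$\mathrm{ALG}\le 2\,\mathrm{OPT}+\min\{\mathrm{OPT},M\}\le 3\,\mathrm{OPT}. \tag{2}$$

### The bound 3(1+η)/2

Put T = OPT + M. Since W ≤ OPT/2 and M = ηW, it suffices to prove

$$\mathrm{ALG}\le T+W+2M. \tag{3}$$

We may assume ALG > T. A *trip* is the motion from a departure from the origin to the next return. By (F),

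> (∗) just before a trip ends, its side contains no target.

Let u be the last time in [0, T] at which the agent is at the origin. All requests are released by time T. From then on the agent does not wait until it has finished, and by (∗) any trip ending after T leaves its side completely served. So [u, ALG] consists of one trip, or of two consecutive trips on opposite sides. Each of these *final trips* ends after T.

**Step 1. Each final trip goes straight out, serves a request at its tip, and comes straight back.**

During a trip on the right, the agent chases. If s is its last left turn in the trip, the trip ends at time s + x(s) > T. By (1), this excludes (b) in Lemma 2, so (a) holds. Trips on the left are the mirror image.

It follows that u > 0, since otherwise ALG ≤ 2W ≤ T.

**Step 2. Each final trip lasts at most W + 2M.**

Let j be the request served at the tip, so that the trip lasts 2|qⱼ|. If qⱼ < 0, add the inequalities

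$$|q_j|\le L,\qquad |q_j|\le |p_j|+M\le \max_i p_i+M\le R+2M.$$

If qⱼ > 0, we claim that qⱼ ≤ M. Otherwise pⱼ > 0, so j has a positive target from time 0 until it is served. By (F) and (∗), the trip that serves j then starts at time 0, contradicting u > 0.

**Step 3. Add up the trips.**

If there is one final trip, (3) follows from u ≤ T and Step 2.

Suppose there are two. Just before u, the agent is either waiting at the origin or ending a trip. In both cases some side contains no target. Let i be the request served at the tip of the final trip on that side.

Just before u, request i was unserved, but its target was not on the side of qᵢ. So its target was pᵢ, which gives u ≤ rᵢ and |qᵢ| ≤ |qᵢ − pᵢ| ≤ M. By (1),

$$u+2|q_i|\le r_i+|q_i|+M\le T.$$

The other final trip adds at most W + 2M. This proves (3) and Theorem 1. ∎

## 5. Tightness

**Theorem 3.** *For every η ≥ 0, the maximum of ALG/OPT for FARFIRST over instances with error η is*

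$$\min\{3(1+\eta)/2,\ \ 2+\eta/2,\ \ 3\}.$$

*Proof.* The upper bound follows from Theorem 1 and (2), since M ≤ η·OPT/2.

For the lower bound, let R = max{0, 1/2 − η} and L = 1 − R. Take the two requests

$$(q_1,p_1,r_1)=(R,\ R+\eta,\ 2-R),\qquad (q_2,p_2,r_2)=(-L,\ -1/2,\ 0).$$

Here W = 1, M = η and p₁ ≥ |p₂|. When p₁ = |p₂|, we call the side that the algorithm prefers "right". The tour 0 → −L → R → 0 shows that OPT = 2.

At time 2 − R, FARFIRST is at min{R + η, 2 − R}. It then goes to −L and returns to the origin. Hence

$$\mathrm{ALG}=2-R+\min\{R+\eta,\ 2-R\}+2L.$$

This equals 3 + 3η for η ≤ 1/2, and 4 + min{η, 2} for η ≥ 1/2. ∎

The next proof uses the grid and the initial release schedule of [1], but delays only one request.

**Theorem 4** ([1, Theorem 2]). *No deterministic algorithm for the closed problem has ratio below 3/2, even when η = 0.*

*Proof.* Let ε = 1/N for a positive integer N. Place a correctly predicted request at each multiple q of ε in [−1, 1], with release time 2 − |q|. Run the algorithm until the first time τ with τ + |x(τ)| = 2 − ε. Since |x(t)| ≤ t, the agent has stayed inside (−1, 1). By symmetry, assume z = x(τ) ≥ 0.

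Let y be the grid point in [z, z + ε). Its release time 2 − y exceeds τ, so we can postpone it to 4 − y without changing the run so far. The tour 0 → −1 → 1 → 0 still serves every request, so OPT = 4. There are three cases for the algorithm.

- It serves y before visiting −1. Then ALG ≥ (4 − y) + (y + 1) + 1 = 6.
- It visits −1 before 1. Then ALG ≥ τ + (z + 1) + 2 + 1 = 6 − ε.
- It visits 1, then −1, and then serves y. Then ALG ≥ τ + (1 − z) + 2 + (1 + y) + y ≥ τ + z + 4 = 6 − ε.

Letting N → ∞ proves the theorem. ∎

## 6. The open problem

The algorithms NEARFIRST and PIVOT of [1] choose a direction at time 0. Reflect the line so that it is rightwards; this replaces the convention of Section 2.

While some request is unreleased, both algorithms go to the rightmost target and then to the rightmost unreleased prediction. In other words, they chase. After the last release, they take a shortest path through the remaining requests.

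They differ only in the choice of direction. Let c = (minᵢ pᵢ + maxᵢ pᵢ)/2.

- NEARFIRST starts towards the nearer predicted extreme. With our orientation, c ≤ 0.
- PIVOT is also given the label k of a request predicted to be served last in an optimal solution. It starts towards the predicted extreme farther from pₖ. With our orientation, pₖ ≤ c.

Let f be the final position of an optimal solution. For PIVOT, choose the solution with f closest to qₖ, and put δ = |f − qₖ|/W.

**Theorem 5** ([1, Theorems 3 and 5]). *Both algorithms are 3-competitive. Moreover, ALG/OPT is at most*

$$1+\frac{2(1+\eta)}{3-2\eta}\quad\text{for NEARFIRST, if }\eta<2/3,$$

$$1+\frac{1+2(\delta+3\eta)}{3-2(\delta+2\eta)}\quad\text{for PIVOT, if the denominator is positive.}$$

*Proof.* At the last release time r ≤ OPT, the agent could return to the origin and copy an optimal route. So ALG ≤ 2r + OPT ≤ 3·OPT.

Now consider an agent that chases forever. It serves its last request at some time t ≥ ALG and moves left from then on. Time plus position is constant after its last left turn. Applying Lemma 2 to that turn, with u = 0, gives some i with

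$$t+x(t)\le \max\{q_i,r_i\}+q_i+M.$$

If there is no turn, the agent moves left from time 0, and this holds with i = 0.

The optimal solution serves i no earlier than max{qᵢ, rᵢ} and then travels to f. So OPT ≥ max{qᵢ, rᵢ} + qᵢ − f. Since x(t) ≥ −L, we obtain

$$\mathrm{ALG}\le \mathrm{OPT}+M+d,\qquad\text{where } d=f+L. \tag{4}$$

Scale so that W = 1 and M = η. If the optimal route visits R before −L, its length is at least 1 + d. Otherwise its length is at least L + 1 + (1 − d).

Both hypotheses imply η < 1, so (η + d)/(1 + d) and (η + d)/(2 + L − d) are increasing in d on [0, 2). Therefore, whenever d ≤ D < 2,

$$\frac{\mathrm{ALG}}{\mathrm{OPT}}\le 1+\frac{\eta+D}{\min\{1+D,\ 2+L-D\}}. \tag{5}$$

The midpoint of [−L, R] is 1/2 − L, and it differs from c by at most η.

For NEARFIRST, c ≤ 0 gives L ≥ 1/2 − η. Take D = 1. The denominator in (5) is then at least 3/2 − η, which gives the first bound.

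For PIVOT, f ≤ pₖ + η + δ ≤ c + η + δ ≤ 1/2 − L + 2η + δ. Take D = 1/2 + 2η + δ, which lies in [1/2, 2). The denominator in (5) is then at least 2 − D, which gives the second bound. ∎
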